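\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\step}[1]{\paragraph{\underline{#1}}}

\title{Recognising Abelian Defect Groups from Major Subsections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a $p$-block of a finite group in which every subsection is major. We prove that either the defect groups of $B$ are abelian, or $p\in\{3,5\}$ and they are direct products of an abelian group with extraspecial groups of order $p^3$ and exponent $p$. In the second case, if $p=5$, the Thompson group occurs as a subquotient. For the principal block the hypothesis says that all $p$-elements have class size coprime to $p$, the situation studied by Brough and by Navarro, Solomon and Tiep. For $p=3$ our proof applies to every saturated fusion system and does not use the classification of finite simple groups. This settles the case $p=3$ of a conjecture of K\"ulshammer, Navarro, Sambale and Tiep.
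\end{abstract}

\section{Introduction}

Brauer asked whether abelian Sylow $p$-subgroups can be detected in the character table \cite[Problem 12]{Brauer}. An obvious necessary condition is that all $p$-elements have class size coprime to $p$. Camina and Herzog showed that this condition is sufficient for $p=2$ \cite{CH}, and Navarro and Tiep did so for $p\neq 3,5$ \cite{NT}. Brough calls $G$ a $cl_p$ group if it satisfies the condition but has non-abelian Sylow $p$-subgroups. He proved that such a group has a simple $cl_p$ subquotient, and that the simple $cl_p$ groups are $Ru$, $J_4$ and ${}^2F_4(q)'$ with $9\nmid q+1$ for $p=3$, and $Th$ for $p=5$ \cite{Brough}. The strongest result for groups is that of Navarro, Solomon and Tiep \cite{NST}: under the class size condition, $O^{p'}(G/O_{p'}(G))$ is a direct product of groups from this list and a group with abelian Sylow $p$-subgroups.

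These are statements about the principal block. For any $p$-block $B$ of $G$, a $B$-subsection is a pair $(x,b)$, where $x$ is a $p$-element and $b$ is a block of $C_G(x)$ inducing $B$. It is major if $b$ and $B$ have the same defect. The class size condition says exactly that all subsections of the principal block are major. We ask what this hypothesis implies for an arbitrary block, and we study it through the following property.

\begin{df}
A saturated fusion system $\cF$ on a finite $p$-group $S$ is called major if every element of $S$ is $\cF$-conjugate to an element of $Z(S)$.
\end{df}

All $B$-subsections are major if and only if the fusion system of $B$ is major; compare the proof of \cite[Corollary 2]{Henke}. We write $p^{1+2}_+$ for the extraspecial group of order $p^3$ and exponent $p$.

\begin{thm}[\textbf{Main Theorem}]\label{Main}
Let $B$ be a $p$-block of a finite group $G$ with a non-abelian defect group $D$. If every $B$-subsection is major, then
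\begin{enumerate}
\item $p=3$ or $5$;
\item $D\cong A\times (p^{1+2}_+)^r$ with $A$ abelian and $r\geq 1$;
\item if $p=5$, the direct product of $r$ copies of $Th$ is a subquotient of $G$.
\end{enumerate}
\end{thm}

Thus for $p\neq 3,5$ a block has abelian defect groups if and only if all its subsections are major. The principal blocks of $A\times J_4^{\,r}$ and $A\times Th^r$ show that every group in (2) occurs. For $p\leq 3$ the theorem is a special case of a result on fusion systems.

\begin{thm}\label{Fusion}
Let $\cF$ be a saturated fusion system on a finite $p$-group $S$. Suppose that $p\leq 3$, or that $S$ has class at most $2$. Then $\cF$ is major if and only if $S=A\times Q_1\times\dots\times Q_r$, where
\begin{enumerate}
\item $A$ is abelian, each $Q_i\cong p^{1+2}_+$, and $r=0$ unless $p\in\{3,5,7\}$;
\item for each $i$ and each maximal subgroup $L$ of $Q_i$, the group $SL(L)$, acting trivially on the other factors, consists of $\cF$-automorphisms of $A\times L\times\prod_{k\neq i}Q_k$.
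\end{enumerate}
\end{thm}

The prime $7$ occurs because of the exotic systems of Ruiz and Viruel \cite{RV}. A fusion system is transitive if all non-trivial elements are conjugate. A conjecture originating with K\"ulshammer, Navarro, Sambale and Tiep \cite{KNST}, stated as \cite[Conjecture 1.1]{HKKS}, asserts that $S$ is then elementary abelian or extraspecial of order $p^3$.

\begin{cor}\label{Transitive}
The conjecture on transitive fusion systems holds for $p=3$. It also holds for every $p$ when $S$ has class at most $2$.
\end{cor}

Two earlier results come closest to ours. Henke proved Theorems~\ref{Main} and~\ref{Fusion} for $p=2$, and remarked that they have no obvious analogue at odd primes \cite{Henke}. H\'ethelyi, Kessar, K\"ulshammer and Sambale used the classification of finite simple groups to determine the defect groups of blocks whose fusion system is transitive \cite{HKKS}. Our use of quotients by strongly closed subgroups follows \cite{Henke}. For $p\geq 5$, the reduction to quasi-simple groups and the appeal to transitive linear groups follow the plan of \cite{HKKS}.

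Our proof differs from those in \cite{Brough,NST,HKKS} in that most of it takes place inside the fusion system. In particular Theorem~\ref{Fusion} does not use the classification, and so it determines the Sylow $3$-subgroups of $cl_3$ groups without it. The classification is needed for the Main Theorem only when $p\geq 5$. We leave two questions open. We do not list the simple subquotients responsible for non-principal $3$-blocks, and we do not decide whether, for $p\geq 5$, a major fusion system which comes from no block can exist on a group of class at least $3$.

All groups are finite, apart from algebraic groups and lattices, and maps are written as exponents. For an abelian $p$-group $U$ we write $\mho(U)$ for its subgroup of $p$-th powers. Our references for fusion systems and blocks are \cite{AKO} and \cite{NaTs}.

\section{Preliminary results}

Throughout, $\cF$ is a major fusion system on $S$, and $Z=Z(S)$. Lemma~\ref{Closed} provides all of our reductions to quotients. Lemmas~\ref{Normal}, \ref{Pair} and~\ref{Fixed} are used in Section 3 to study the action of an automiser on an abelian subgroup.

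We need the following standard facts \cite[Sections I.2, I.3 and II.5]{AKO}.
\begin{itemize}
\item[(F1)] Let $X\leq S$ be fully normalised, for instance normal. Then $X$ is fully centralised, and $\Aut_S(X)$ is a Sylow $p$-subgroup of $\Aut_\cF(X)$. Every element of $\Aut_\cF(X)$ normalising $\Aut_S(X)$ extends to $N_S(X)$. For each $\cF$-conjugate $Y$ of $X$, some morphism defined on $N_S(Y)$ carries $Y$ to $X$.
\item[(F2)] A morphism $\langle x\rangle\to Z$ extends to $C_S(x)$.
\item[(F3)] Every morphism is a composite of restrictions of $\cF$-automorphisms of centric subgroups.
\item[(F4)] If $T$ is strongly closed, the morphisms between overgroups of $T$ induce a saturated system $\cF/T$ on $S/T$. Every morphism of $\cF$ induces a morphism of $\cF/T$.
\end{itemize}

\begin{lm}\label{Closed}
Let $T$ be strongly closed in $\cF$.
\begin{enumerate}
\item The system $\cF/T$ is major, and $S=TC_S(T)$.
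\item If $T$ is abelian, then $T\leq Z$, and any $x,y\in S$ with $[x,y]\in T$ commute.
\item If $S$ has a series of strongly closed subgroups with abelian factors, then $S$ is abelian.
\end{enumerate}
\begin{proof}
The quotient is major by (F4). Let $x\in S$ be conjugate to $z\in Z$. By (F4) some isomorphism $\langle x\rangle T\to\langle z\rangle T$ preserves $T$ and sends $xT$ to $zT$. The preimage of $z$ lies in $xT$ and centralises $T$. This proves (1), and shows that $T\leq Z$ when $T$ is abelian.

In that case (F2) gives a morphism from $X=\langle x\rangle T$ into $Z$, so $\Aut_\cF(X)$ is a $p'$-group by (F1). If $[x,y]\in T$ then $y$ normalises $X$, and therefore centralises it. Part (3) follows from (1) and (2) by induction on the length of the series.
\end{proof}
\end{lm}

Applied to a chief series, part (3) shows that a $cl_p$ group has a composition factor with non-abelian Sylow $p$-subgroups. The class size condition passes to normal subgroups and quotients, so this factor is $cl_p$. This recovers the reduction in \cite[Section 4]{Brough} without the classification.

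\begin{lm}\label{Normal}
Suppose that the centraliser of every element of $S$ is normal in $S$, and let $P=C_S(x)$. Then every element of $Z(P)$ is conjugate under $\Aut_\cF(P)$ to an element of $Z$.
\begin{proof}
The subgroup $X=Z(P)$ is normal in $S$, and $P=C_S(X)$. Given $y\in X$, choose $\varphi:P\to S$ with $y^\varphi\in Z$. As $X$ is fully centralised, $P^\varphi=C_S(X^\varphi)$, which is normal in $S$. By (F1) an element of $\Aut_\cF(S)$ carries $P^\varphi$ to $P$, and it preserves $Z$.
\end{proof}
\end{lm}

In the next two lemmas $\Gamma$ is a group acting on an abelian $p$-group $X$.

\begin{lm}\label{Pair}
Let $t\in\Gamma$ be a $p$-element and let $x\in X$ satisfy $[x,t,t]=1$. If some non-trivial $p$-element of $\Gamma$ fixes both $x$ and $[x,t]$, then some non-trivial $p$-element fixes $x$ and commutes with $t$.
\begin{proof}
The subgroup $Y=\langle x,[x,t]\rangle$ is $t$-invariant. Hence $t$ normalises a Sylow $p$-subgroup of $C_\Gamma(Y)$. This subgroup is non-trivial, so $t$ centralises one of its non-trivial elements.
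\end{proof}
\end{lm}

\begin{lm}\label{Fixed}
Suppose that $\Gamma$ stabilises a coset $xU$ of a subgroup $U\leq X$. If a Sylow $p$-subgroup of $\Gamma$ fixes an element of $xU$, then so does $\Gamma$.
\begin{proof}
There is an orbit in $xU$ of length $m$ coprime to $p$. The unique $m$-th root of the product of its members lies in $xU$ and is fixed.
\end{proof}
\end{lm}

\section{Major fusion systems}

In this section we prove Theorem~\ref{Fusion}. We first show that $S$ has class at most $2$ when $p\leq 3$, and then treat class $2$ for all primes.

\subsection{The exponent and the class}

\begin{prop}\label{Powers}
For every prime $p$, the subgroup $\mho(Z)$ is strongly closed and $S/\mho(Z)$ has exponent at most $p$.
\begin{proof}
Put $K=\mho(Z)$. It suffices to show that $\mho(Z(P))=K$ for every centric subgroup $P$. Indeed $K$ is then strongly closed by (F3), and each $p$-th power in $S$ is conjugate into $K$, so lies in $K$.

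Suppose that $P$ is centric with $|\mho(Z(P))|>|K|$. Choose $P$ of maximal order and fully normalised. By maximality, every conjugate $P_1$ of $P$ satisfies $C_S(Z(P_1))=P_1$. Let $W=Z(P)$, and let $\Gamma$ be the group induced on $W$ by $\Aut_\cF(P)$. Then $T=N_S(P)/P\neq 1$ is a Sylow $p$-subgroup of $\Gamma$. For $1\neq t\in T$, the group $C_W(t)$ is the centre of a proper overgroup of $P$, so
\begin{equation}\label{eq:powers}
\mho(C_W(t))=K .
\end{equation}

Every $w\in W$ is fixed by a non-trivial $p$-element of $\Gamma$. To see this, take $\varphi:P\to S$ with $w^\varphi\in Z$, and transport back to $P$ the automorphism induced by an element of $N_S(P^\varphi)\setminus P^\varphi$.

Let $d\in\mho(W)$. By the last paragraph and \eqref{eq:powers}, we have $d\in K^g$ for some $g\in\Gamma$. So $d$ has a $p$-th root in $Z^g$, and this root is fixed by $T^g$. The $p$-th roots of $d$ in $W$ form a coset of $\Omega_1(W)$. By Lemma~\ref{Fixed}, the whole stabiliser $\Gamma_d$ fixes one of them. It now follows from \eqref{eq:powers} that $C_{\mho(W)}(t)=K$ for all $1\neq t\in T$. By Sylow's theorem, two commuting non-trivial $p$-elements of $\Gamma$ therefore have the same fixed points on $\mho(W)$.

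Fix $1\neq t\in T$, and choose $d\in\mho(W)\setminus K$ such that $d^p\in K$ and $u=[d,t]\in K$. Then $u^p=[d^p,t]=1$. Let $w$ be a $p$-th root of $d$ fixed by $\Gamma_d$, and let $s$ be a non-trivial $p$-element fixing $wu$. Then $s$ fixes $(wu)^p=d$, hence $w$, and hence $u$. By Lemma~\ref{Pair}, some non-trivial $p$-element commuting with $t$ fixes $d$. Thus $d\in K$, a contradiction.
\end{proof}
\end{prop}

\begin{prop}\label{Three}
If $p=2$ then $S$ is abelian. If $p=3$ then $S$ has class at most $2$.
\begin{proof}
By Proposition~\ref{Powers} and Lemma~\ref{Closed}(1),(2), we may assume that $S$ has exponent $p$. This settles $p=2$.

A group of exponent $3$ has class at most $3$, and in it $[a,b,c]$ is multiplicative in each variable and alternating \cite[12.3.5 and 12.3.6]{Rob}. In particular $S'$ is abelian. Also $[x,y]=1$ implies $[y,g,x]=1$ for all $g$, so the centraliser of every element is normal.

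Let $c=[a,b]$ and $P=C_S(c)$. Then $a,b\in P$, so $c\in P'\cap Z(P)$. By alternation, each $\sigma\in\Aut_S(P)$ satisfies
\[
[[u,v],\sigma]=[v,[u,\sigma]]\qquad\text{for all }u,v\in P .
\]
This identity is inherited by the conjugates of $\sigma$ in $\Aut(P)$. If $\sigma$ and $\tau$ both satisfy it, then
\begin{align*}
[[u,v],\sigma,\tau]&=[[v,[u,\sigma]],\tau]=[[u,\sigma],[v,\tau]],\\
[[u,v],\tau,\sigma]&=[[v,u],\tau,\sigma]^{-1}=[[v,\tau],[u,\sigma]]^{-1}.
\end{align*}
These are equal, so $\sigma$ and $\tau$ commute on the abelian group $P'$. Hence the group induced on $P'$ by $\Aut_\cF(P)$ has a normal Sylow $3$-subgroup, and $C_{P'}(S)=P'\cap Z$ is invariant under $\Aut_\cF(P)$. Lemma~\ref{Normal} now gives $c\in Z$.
\end{proof}
\end{prop}

\subsection{Groups of class two}

Assume now that $S$ has class $2$, so that $p$ is odd. Let $P$ be the centraliser of a non-central element, let $X=Z(P)$, and let $\Gamma$ be the group induced on $X$ by $\Aut_\cF(P)$. The abelian group $T=S/P$ is a Sylow $p$-subgroup of $\Gamma$, and $[X,T]\leq Z=C_X(T)$. By Lemma~\ref{Normal}, the $\Gamma$-conjugates of $Z$ cover $X$.

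\begin{lm}\label{Count}
Let $U=\langle C_X(t)\mid 1\neq t\in T\rangle$. Let $y\in X\setminus U$, and let $s\in\Gamma$ be a non-trivial $p$-element fixing $y$. Then $[y,T]$ is a subgroup of order $|T|$ which meets $C_X(s)$ trivially.
\begin{proof}
The map $t\mapsto[y,t]$ is a homomorphism, and it is injective as $y\notin U$. Suppose that $s$ fixes $[y,t]$ for some $t\neq 1$. By Lemma~\ref{Pair}, a non-trivial $p$-element $b\in C_\Gamma(t)$ fixes $y$.

Every Sylow $p$-subgroup $T_1$ of $C_\Gamma(t)$ is conjugate to $T$ and contains $t$. Hence $[X,T_1]\leq C_X(T_1)\leq C_X(t)\leq U$, and so $O^{p'}(C_\Gamma(t))$ normalises $U$. This group conjugates $b$ into $T$. Therefore $y\in C_X(b)\leq U$, a contradiction.
\end{proof}
\end{lm}

Let $E$ be maximal among the centralisers of non-central elements of $S$; we call $E$ a maximal centraliser. Put $W=Z(E)$ and $q=|S:E|$. Every element of $W\setminus Z$ has centraliser $E$. Choose $x\in S\setminus E$ with $P=C_S(x)$ maximal subject to $x\notin E$, and put
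\[
X=Z(P),\qquad N=WX,\qquad C=E\cap P=C_S(N).
\]

\step{Step 1: $|W:Z|=q$, $X\cap E=Z$ and $S=XE=NC$.}
Apply Lemma~\ref{Count} to $E$. Here $U=Z$ and $C_W(s)$ is a conjugate of $Z$, so $q\leq|W:Z|$.

Now apply it to $P$. Here $U\leq E$ by the choice of $x$, so $x\notin U$. We have $W\cap P=Z$, so any $w\in W\setminus Z$ induces a non-trivial element of $S/P$. Some conjugate of this element fixes $x$. Thus
\[
|W:Z|\leq|S:P|\leq|X:C_X(w)|=|X:X\cap E|\leq q .
\]
Equality holds throughout, so $S=WP=XE$. It follows that $X\cap E=Z$ and $E=WC$, whence $S=NC$.

\medskip
From now on $\Gamma$ is the group induced on $W$ by $\Aut_\cF(E)$, and $T=S/E$. Put $H=O^{p'}(\Gamma)$.

\step{Step 2: $H\cong SL_2(q)$ and $W=L\times I$, with $L$ natural and $I=C_W(H)$.}
Let $Z_1=Z^g\neq Z$ with $g\in\Gamma$, and put $T_1=T^g$ and $I=Z\cap Z_1$. Lemma~\ref{Count} and Step 1 give
\begin{equation}\label{eq:split}
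W=Z_1\times[y,T]\qquad\text{for all }y\in Z_1\setminus Z .
\end{equation}
So any two distinct conjugates of $Z$ generate $W$, and $|W:I|=q^2$. The conjugates of $Z$ containing $I$ therefore meet pairwise in $I$. They include the $q+1$ distinct groups $Z$ and $Z_1^t$ for $t\in T$, so their images form a spread of $W/I$.

The group $H_1=\langle T,T_1\rangle$ centralises $I$ and preserves this spread. In the associated translation plane, $T$ and $T_1$ are groups of $q$ shears with different axes. Hence the dual plane has two translation lines. A finite plane with two translation lines is Desarguesian, by the theorems of Skornyakov--San Soucie and Artin--Zorn \cite[Chapter VI]{HP}. Thus $W/I\cong\F_q^2$, with $T$ and $T_1$ acting as opposite root groups of $SL_2(q)$.

The kernel of $H_1$ on $W/I$ is a normal $p$-subgroup. It lies in $T$, which acts faithfully, and so $H_1\cong SL_2(q)$. If $\iota$ is its central involution, then $W=L\times I$ with $L=[W,\iota]$ the natural module. In particular $R=[W,S]=L\cap Z$ has order $q$, and by \eqref{eq:split} it meets every conjugate of $Z$ other than $Z$ trivially.

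For $k\in\Gamma$, a non-trivial element of $R^k$ lies in $Z^h$ for some $h\in H_1$, and so $Z^k=Z^h$. The elements of $\Gamma$ centralising both $Z$ and $W/Z$ form a $p$-group, which must be $T$. Hence $T^k=T^h$, and $H=H_1$.

Finally we note that $E'\leq I$, because $E'$ is a $\Gamma$-invariant subgroup of $Z$.

\step{Step 3: $N=\{y\in S\mid [y,S]\leq R\}$, and $N/Z$ is a symplectic plane over $\F_q$.}
We have $[N,S]=[W,X]=R$. If $c\in C$ and $[c,S]\leq R$, then $[c,C]\leq R\cap E'=1$, so $c\in Z$. This gives the first statement.

By Steps 1 and 2 we may identify each of $W/Z$, $X/Z\cong T$ and $R$ with $\F_q$, in such a way that commutation on $N/Z=W/Z\times X/Z$ is the form $ab'-a'b$. The field is determined by $N$: its elements are the pairs $(\alpha,\gamma)$ of endomorphisms of $N/Z$ and $R$ with $[u^\alpha,v]=[u,v]^\gamma$ for all $u,v$.

For $y\in N\setminus Z$, the group $C_S(y)=C\,C_N(y)$ has index $q$. It is a maximal centraliser, since $C_S(C)=N$. Its centre $W_y=C_N(y)$ is the preimage of the line through $yZ$, and $[W_y,S]=R$. Hence everything proved for $E$ applies to $C_S(y)$, with the same $R$, the same $N$ and the same field. We write $L_y$, $I_y$ and $\iota_y$ for the objects given by Step 2.

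\step{Step 4: $q=p\in\{3,5,7\}$.}
We adapt the argument of Ruiz and Viruel for $p^{1+2}_+$ \cite{RV}. The stabiliser $\Delta$ of $R$ in $\Aut_\cF(S)$ normalises $N$. Inner automorphisms centralise $N/R$, so $\Delta$ induces a $p'$-group on $N/R$.

Let $\lambda$ generate $\F_q^\times$. Take $h\in H$ acting as $\lambda$ on $R$ and as $\lambda^{-1}$ on $L/R$. It normalises $T$, so by (F1) it extends to an element of $\Delta$. The extension multiplies the symplectic form by $\lambda$. It is therefore $\F_q$-linear on $N/Z$, with eigenvalues $\lambda^{-1}$ and $\lambda^2$.

Doing this for every line, we obtain a $p'$-subgroup of $PGL_2(q)$ in which each of the $q+1$ projective points is fixed by an element of the even order $m=(q-1)/\gcd(3,q-1)$. By Dickson's theorem this subgroup is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. A non-trivial element fixes at most two points, so there are at least $(q+1)/2\geq2$ cyclic subgroups of order $m$. If $m\geq4$, the group must be $S_4$, with $m=4$ and $q+1\leq6$; hence $q=5$. If $m=2$, then $q=3$ or $7$.

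\step{Step 5: $S=A\times Q_1\times\dots\times Q_r$.}
The product of two of the involutions $\iota_y$ centralises $R$ and $Z/R$. As $\Aut_\cF(Z)$ is a $p'$-group, they all agree on $Z$, and so $I_y=I$ for all $y$. Their extensions generate a subgroup $\Delta_0\leq\Delta$ which centralises $Z/R$ and satisfies $[N/Z,\Delta_0]=N/Z$. By coprime action,
\[
N/R=Q/R\times Z/R,\qquad\text{where } Q/R=[N/R,\Delta_0].
\]
So $Q$ is non-abelian of order $p^3$. It contains the $p+1$ elementary abelian groups $L_y$, and hence is their union. Thus $Q\cong p^{1+2}_+$, and $Q$ is determined by $R$ and $\cF$.

Let $N_1,\dots,N_r$ be the distinct groups $N$ obtained from the maximal centralisers, with corresponding groups $R_i$, $I_i$ and $Q_i$. Suppose that $y\in N_i$ and $x\in N_k$ do not commute. Then $x$ is an admissible choice in Step 1 for the maximal centraliser $C_S(y)$, so $x\in N_i$. Hence $R_k=[x,S]=R_i$ and $k=i$. Thus the $N_i$ commute pairwise.

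As $S=N_iC_S(N_i)$ for each $i$, we get $S=N_1\cdots N_rC_S(N_1\cdots N_r)$. The last factor equals $Z$, since no maximal centraliser contains every $N_i$. For $k\neq i$ we have $R_k=N_k'\leq I_i$ by the end of Step 2. Therefore $Z=A\times R_1\times\dots\times R_r$ with $A=\bigcap_i I_i$, and the decomposition follows.

\step{Step 6: Part (2) of Theorem~\ref{Fusion} holds.}
We may take $L\leq Q_1$ and $E=L\times E_0$, where $E_0=A\times Q_2\times\dots\times Q_r$. The group $K=O^{p'}(\Aut_\cF(E))$ centralises $E/W$. So the kernel of $K\to H$ is a normal $p$-subgroup, and the preimage of $T$ is $\Aut_S(E)$.

Lift $\iota$ to an involution $j\in K$. Then $[E,j]=L$ by coprime action, and $j$ extends to $S$ by (F1). For $k\neq1$ the extension centralises $R_k$, so it normalises $Q_k$, and $[Q_k,j]\leq Q_k\cap L=1$. Thus $j$ inverts $L$ and centralises $E_0$.

It follows that $C_K(j)$ preserves $L$ and $E_0$, and it maps onto $H$ by the Frattini argument. It contains $\Aut_{Q_1}(E)$, which centralises $E_0$ and induces $T$ on $L$. The $C_K(j)$-conjugates of this subgroup generate the required copy of $SL(L)$.

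\begin{proof}[Proof of Theorem~\ref{Fusion} and Corollary~\ref{Transitive}]
A major system has the stated form by Proposition~\ref{Three} and Steps 4 to 6. Conversely, the automorphisms in (2) move any element into $Z$, one coordinate at a time.

If $\cF$ is transitive, then it is major, $S$ has exponent at most $p$, and $\Aut_\cF(S)$ is transitive on $Z\setminus\{1\}$ by (F2). This group permutes the $R_i$. So either $r=0$, or $Z=R_1$ and $S=Q_1$.
\end{proof}

\section{Quasi-simple groups}

For the rest of the paper $p\geq5$. We call a $p$-group $T$ a \emph{Cabanes group} if it has an abelian normal subgroup $A$ with $[A,x,x]\neq1$ for all $x\in T\setminus A$. This property was introduced in \cite{Cab} to study Sylow subgroups of reductive groups. Abelian groups have it, and so does a product of pairwise commuting Cabanes groups.

The aim of this section is to prove the following dichotomy.

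\begin{thm}\label{Quasi}
Let $D$ be a defect group of a $p$-block of a quasi-simple group $L$, where $p\geq5$. Then either $D$ is a Cabanes group, or $p\nmid|Z(L)|$ and $D$ is a Sylow $p$-subgroup of $L$.
\end{thm}

Recall that $D$ is a Sylow $p$-subgroup of $C_L(g)$ for some $p'$-element $g$. Suppose that $\hat L\to L$ is a central extension and $\hat g$ is a $p'$-element above $g$. Then the image of $C_{\hat L}(\hat g)$ has $p'$-index in $C_L(g)$, so this description of $D$ can be moved between the covers of a simple group. Since $p\geq5$, it divides the order of the Schur multiplier only for linear and unitary groups in characteristic different from $p$. In those cases the $p$-part of the multiplier is realised in $SL_n(q)$ or $SU_n(q)$ \cite[Section 6.1]{GLS}.

If $L$ is of Lie type in characteristic $p$, then $D$ is trivial or a Sylow subgroup \cite{Hum}, as required.

\begin{lm}
If $L/Z(L)$ is sporadic and $D$ is non-abelian, then $D$ is a Sylow $p$-subgroup.
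\begin{proof}
We may assume that $p^4$ divides $|L|$. This leaves $Co_1$, $HN$, $Ly$, $B$ and $M$ with $p=5$, and $M$ with $p=7$. In these simple groups, the centraliser of an element $z$ of order $p$ either has $\langle z\rangle$ as a direct factor or has a self-centralising normal $p$-subgroup \cite[Table 5.3]{GLS}.

Take $z\in D'\cap Z(D)$ of order $p$, so that the first possibility is excluded. As $z\in Z(D)$, the group $D$ is a defect group of a block of $C_L(z)$, and hence contains $O_p(C_L(z))$. Thus $g$ centralises $O_p(C_L(z))$, which forces $g\in Z(L)$.
\end{proof}
\end{lm}

\subsection{The alternating and classical groups}

\begin{lm}
If $L/Z(L)$ is alternating, or classical in characteristic different from $p$, then $D$ is a Cabanes group.
\begin{proof}
Let $J$ be the corresponding symmetric, general linear, unitary, symplectic or orthogonal group. By the remarks above, $D\cong(\tilde D\cap J')/Y$, where $Y$ is central in $J$ and $\tilde D$ is a Sylow $p$-subgroup of the centraliser in $J$ of a $p'$-element.

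This centraliser has a normal series in which all factors but one are $p'$-groups. The remaining factor is a direct product of symmetric groups, or of classical groups in the same characteristic as $J$ \cite{LS}. By \cite{Weir}, $\tilde D$ is therefore a direct product of groups $C_{p^a}\wr C_p\wr\dots\wr C_p$. So it has an abelian normal subgroup $\tilde A$ which is a direct product of cyclic factors permuted faithfully by $\tilde D/\tilde A$.

An element $x\in\tilde D\setminus\tilde A$ has an orbit of length at least $5$ on these factors, so $[\tilde A,x,x,x,x]\neq1$. Put $A=(\tilde A\cap J')/Y$, and note that $[\tilde A,x]\leq\tilde A\cap J'$. If we had $[A,x,x]=1$, then $[\tilde A,x,x,x]$ would lie in the central subgroup $Y$, a contradiction.
\end{proof}
\end{lm}

\subsection{The exceptional groups of Lie type}

\begin{lm}
If $L/Z(L)$ is of exceptional Lie type in characteristic different from $p$, then $D$ is a Cabanes group.
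\begin{proof}
The Sylow $p$-subgroups are abelian unless $p$ divides the order of the Weyl group \cite[Section 4.10]{GLS}. So we may take $L=\mathbf G^F$, with $\mathbf G$ simply connected of type $E_6$, $E_7$ or $E_8$, and $F$ a Frobenius map over $\F_q$.

Let $g=su$ be the Jordan decomposition and put $\mathbf C=C_{\mathbf G}(g)$. The group $C_{\mathbf G}(s)$ is connected. Its centre has a component group of order prime to $p$, as the only other possibility is type $A_4A_4$ in $E_8$ with $s$ of order $5=p$. The component groups of unipotent centralisers \cite{LS} now show that $p\nmid|\mathbf C/\mathbf C^\circ|$, with one exception. The exception is $p=5$ with $g$ in the unipotent class $E_8(a_7)$. There $\mathbf C^\circ$ is unipotent and $\mathbf C/\mathbf C^\circ\cong S_5$, so $|D|\leq5$.

In all other cases $D$ is isomorphic to a Sylow $p$-subgroup of $\mathbf H^F$, where $\mathbf H=\mathbf C^\circ/R_u(\mathbf C)$ is connected reductive. Let $d$ be the order of $q$ modulo $p$, let $\mathbf S$ be a Sylow $d$-torus of $\mathbf H$, and put $\mathbf M=C_{\mathbf H}(\mathbf S)$. By \cite[Section 3]{EM}, the group $N_{\mathbf H}(\mathbf S)^F$ has $p'$-index in $\mathbf H^F$, and $Z^\circ(\mathbf M)^F$ has $p'$-index in $\mathbf M^F$. Both indices are products of the corresponding indices for the $F$-simple factors of $\mathbf H$, so only the simple case of this result is needed. Thus we may assume that $D$ normalises $\mathbf S$. Then $A=D\cap\mathbf M$ is abelian and contains the $p$-part of $\mathbf S^F$.

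Let $x\in D\setminus A$. On the cocharacter lattice $Y$ of $\mathbf S$ we have $F=q\phi$, where the minimal polynomial of $\phi$ is the $d$-th cyclotomic polynomial. The element $x$ acts non-trivially on $Y$ and commutes with $\phi$. As $d$ divides $p-1$, the lattice $Y\otimes\mathbb Z_p$ is the direct sum of the eigenlattices of $\phi$. The eigenvalues are Galois conjugate over $\mathbb Q$, so $x$ is non-trivial on each summand.

Let $\Lambda$ be the summand whose eigenvalue is congruent to $q^{-1}$ modulo $p$. Then $\Lambda/p\Lambda$ is a quotient of $\mathbf S^F\cong Y/(F-1)Y$. Moreover $\Lambda$ has a non-zero quotient which is free over $\mathbb Z_p[\zeta]$, with $x$ acting as a root of unity $\zeta\neq1$ of $p$-power order. Hence $(x-1)^{p-2}\neq0$ on $\Lambda/p\Lambda$, and so $[A,x,x]\neq1$.
\end{proof}
\end{lm}

By the classification of finite simple groups, Theorem~\ref{Quasi} follows.

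\section{The Main Theorem}

We first rule out non-abelian Cabanes groups inside a major fusion system, and then apply Theorem~\ref{Quasi} to the components of $G$.

\subsection{Strongly closed Cabanes subgroups}

We use the following consequence of \cite[Theorem 1]{GLPST} and of Hering's list of transitive linear groups \cite[Appendix 1]{Lie}. Let $p\geq5$, and let $\Gamma\leq GL(V)$ be irreducible and primitive over $\F_p$, of order divisible by $p$, with all orbits on $V$ of $p'$-length. Then $V=\F_q^n$ and $\Gamma\leq\Gamma L_n(q)$, where either $n=1$ or $\Gamma$ has $SL_n(q)$ or $Sp_n(q)$ as a normal subgroup.

\begin{lm}\label{Quadratic}
Let $\Gamma=O^{p'}(\Gamma)\neq1$ be a group of automorphisms of an abelian $p$-group $A$, with all orbits of $p'$-length. Suppose that every $p$-element $t\in\Gamma$ satisfies $(t-1)^{p-1}=0$ on every $\Gamma$-composition factor of $A$. Then $[A,u,u]=1$ for some non-trivial $p$-element $u\in\Gamma$.
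\begin{proof}
The condition on orbits passes to invariant sections of $A$ and to normal subgroups of $\Gamma$. In particular $O_p(\Gamma)=1$.

Let $V$ be a composition factor on which $\Gamma$ induces a group $\Gamma^V\neq1$. A $p$-element has minimal polynomial of degree at least $p$ if it permutes the summands of a direct decomposition non-trivially, or if it is semilinear but not linear over some field. As $\Gamma^V$ is generated by $p$-elements, it is primitive, and the result above shows that it equals $SL_n(q)$ or $Sp_n(q)$ with $n\geq2$.

Since $O_p(\Gamma)=1$, the group $\Gamma$ is a subdirect product of these quasi-simple groups. Hence $\Gamma/Z(\Gamma)$ is a direct product of non-abelian simple groups, and $\Gamma$ has a normal quasi-simple subgroup $K$. Put $A_1=[A,K]$, so that $A_1=[A_1,K]\neq1$. Choose an irreducible $\Gamma$-quotient $V=A_1/A_2$. Then $K$ maps onto $\Gamma^V$, with central kernel of $p'$-order.

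Take $0\neq v\in V$ and a $p$-element $u\in K$ inducing a transvection with centre $\F_qv$. Then $u\in O_p(K_v)$. If $a\in A_1$ maps to a non-zero multiple of $v$, then $K_a$ has $p'$-index in $K_v$, and so contains $u$. Hence $u$ centralises the preimage of $\F_qv$, which contains $[A_1,u]$. Finally, every element of $A$ is $K$-conjugate into $C_A(u)$, so $A=A_1C_A(u)$. Therefore $[A,u,u]=1$.
\end{proof}
\end{lm}

\begin{prop}\label{Cabanes}
Let $\cF$ be a major fusion system on $S$, with $p\geq5$. Every strongly closed Cabanes subgroup $T$ of $S$ is abelian.
\begin{proof}
Let $A$ be as in the definition of a Cabanes group, and suppose that $A\neq T$. If $A\leq Q\leq T$, then any abelian normal subgroup $Y$ of $Q$ satisfies $[A,Y,Y]=1$, so lies in $A$. Thus $A$ is characteristic in $P\cap T$ whenever $A\leq P\leq S$. By (F3), every morphism defined on $A$ maps $A$ onto itself.

By (F2), each orbit of $\Aut_\cF(A)$ on $A$ now meets $Z$, and so has $p'$-length. The same holds for $\Gamma=O^{p'}(\Aut_\cF(A))$. By Lemma~\ref{Closed}(1), $\Gamma$ has the Sylow $p$-subgroup $\Aut_S(A)=\Aut_T(A)\neq1$.

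By Proposition~\ref{Powers}, the subgroup $A\cap\mho(Z)$ is $\Gamma$-invariant, and hence centralised by $\Gamma$. As $S/\mho(Z)$ has exponent $p$, each $t\in\Aut_S(A)$ satisfies
\[
(t-1)^{p-1}=1+t+\dots+t^{p-1}=0
\]
on $A/(A\cap\mho(Z))$. Lemma~\ref{Quadratic} and Sylow's theorem give $x\in T\setminus A$ with $[A,x,x]=1$, a contradiction.
\end{proof}
\end{prop}

\subsection{Recovering the defect group from the components}

Let $G$, $B$ and $D$ be as in Theorem~\ref{Main}. By Theorem~\ref{Fusion} we may assume that $p\geq5$.

The reductions of Fong--Reynolds and K\"ulshammer--Puig replace $B$ by a block with the same fusion system which has the following two properties; see \cite[Section 4]{Eaton}.
\begin{itemize}
\item[(R1)] Every block of a normal subgroup which is covered by $B$ is $G$-stable.
\item[(R2)] If $B$ covers a nilpotent block of $N\unlhd G$, then $N\leq O_p(G)Z(G)$.
\end{itemize}
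Each reduction replaces $G$ either by a subgroup, or by a group which is a quotient of $G$ modulo a soluble normal subgroup. Neither operation creates a subquotient $Th^r$, so we may assume (R1) and (R2).

For $N\unlhd G$, the group $D\cap N$ is strongly closed, and is a defect group of the block of $N$ covered by $B$. Let $L_1,\dots,L_t$ be the components of $G$, with product $E(G)$. Then $D_i=D\cap L_i$ is a defect group of a block of $L_i$. The intersection of $D$ with a normal product of components is the product of the corresponding $D_i$. By (R1), if $L_i$ and $L_k$ are conjugate in $G$, then so are $D_i$ and $D_k$.

\step{Step 1: $D$ lies in a normal subgroup $K$ with $K/E(G)$ soluble.}
If $D_i\leq Z(L_i)$, then the block of $\langle L_i^G\rangle$ covered by $B$ has central defect group. It is then nilpotent, contrary to (R2). So $D_i\not\leq Z(L_i)$, and it follows that $Z(D)$ normalises each $L_i$. As $O_p(G)\leq D$, the normal subgroup
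\[
K=C_G(O_p(G))\cap N_G(L_1)\cap\dots\cap N_G(L_t)
\]
contains $Z(D)$. Every element of $D$ is conjugate into $Z(D)$, so $D\leq K$.

By (R2), $F^*(G)=Z(G)O_p(G)E(G)$. Hence $C_K(E(G))$ centralises $F^*(G)$ and is abelian. The quotient $K/E(G)C_K(E(G))$ embeds in $\prod_i\Out(L_i)$, which is soluble by Schreier's conjecture.

\medskip
Let $E_0\unlhd G$ be the product of those $L_i$ for which $D_i$ is non-abelian, and put $D_0=D\cap E_0$.

\step{Step 2: $D/D_0$ is abelian.}
The quotient $(D\cap E(G))/D_0$ is abelian. Intersecting $D$ with the preimages of the derived series of $K/E(G)$, we obtain a strongly closed series from $D_0$ to $D$ with abelian factors. Now apply Lemma~\ref{Closed}(1),(3). In particular $E_0\neq1$.

\step{Step 3: $p=5$ and $E_0\cong Th^r$ with $r\geq1$.}
Let $L_i\leq E_0$. If $D_i$ were a Cabanes group, then so would be the strongly closed subgroup $D\cap\langle L_i^G\rangle$, contrary to Proposition~\ref{Cabanes}. By Theorem~\ref{Quasi}, $D_i$ is a Sylow $p$-subgroup of $L_i$ and $p\nmid|Z(L_i)|$.

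Each $x\in D_i$ has a conjugate $x^g\in Z(D)$, which centralises the Sylow subgroup $D\cap L_i^g$ of $L_i^g$. So the class of $x$ in $L_i$ has $p'$-size, and $L_i/Z(L_i)$ is a simple $cl_p$ group. For $p\geq5$ the only such group is $Th$, with $p=5$; see \cite[Theorem 3.4]{Brough} or \cite{NT,NST}. As $Th$ has trivial Schur multiplier, $E_0\cong Th^r$.

\step{Step 4: $D\cong A\times(5^{1+2}_+)^r$ with $A$ abelian.}
Since $\Out(Th)=1$, we have $K=E_0\times C_K(E_0)$. The projection of $D$ to $E_0$ is a $5$-group containing the Sylow subgroup $D_0\cong(5^{1+2}_+)^r$, so it equals $D_0$. Hence $D=D_0\times C_D(E_0)$, and the second factor is abelian by Step 2.

\medskip
This completes the proof of Theorem~\ref{Main}.

\end{document}
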